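\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathsf E\,}
\newcommand{\im}{\operatorname{im}}
\newcommand{\val}{\mathit{val}}
\newcommand{\CTLf}{CTL$^*_f$}

\begin{document}
\title{A dichotomy for CTL$^*$ model checking of data-aware dynamic systems with affine updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A dichotomy for CTL$^*$ model checking with affine updates}
\institute{}
\maketitle

\begin{abstract}
Processes that compute with integers cannot be verified automatically in general. For branching-time properties, the main known exceptions give up addition, nested loops, or all counters but one.

Here we determine exactly which combinations of control flow and affine updates admit symbolic verification under arbitrary Presburger guards. Updates may read nondeterministic inputs, and guards may use parameters. We define a decidable condition on the updates, called tameness, and prove a dichotomy. In the tame case, the configurations that satisfy any CTL$^*$ or $\mu$-calculus property form a computable Presburger set. Otherwise, for suitable guards, even reachability is not definable in any decidable expansion of Presburger arithmetic. This extends the finite monoid criterion of Boigelot, Finkel and Leroux from one loop to arbitrary control flow. The tame class contains one-counter systems, flat systems with the finite monoid property, and counters nested to any depth.
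\end{abstract}

\section{Introduction}

Models of business processes and of programs combine a finite control flow with numeric data. Data-aware dynamic systems with arithmetic (DDSAs), or counter systems, express this by attaching linear constraints to transitions. Many of their correctness requirements concern branching time. For instance, a process has no dead ends if it satisfies $\mathsf{AG\,EF\,end}$. Felli, Montali and Winkler~\cite{FMW22} call a verification problem \emph{solvable} if one can compute linear constraints that describe all configurations satisfying the property. Since DDSAs simulate two-counter machines, the question is for which systems this is possible.

The known answers are sufficient conditions. The classes in~\cite{FMW22} allow any control flow, but their constraints cannot express $x:=x+1$. With addition, CTL$^*$ is decidable for one counter~\cite{FWW97}. It is also decidable for flat systems, which have no nested loops, if each loop matrix has finitely many powers~\cite{DFGD10}. The following small process lies outside all these classes.

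\begin{example}\label{exa:orders}
A supplier records the number $x$ of open orders of a customer with credit limit $p$. To close an order it makes a claim $y$, which is then negotiated. Below, $*$ is an arbitrary input and $y'$ is the new value of $y$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{action}&\text{states}&\text{update}&\text{guard}\\\hline
\mathsf{order}&q_1\to q_1&x:=x+1&x<p\\
\mathsf{claim}&q_1\to q_2&y:=*&0<x\le y'\le 3x+p\\
\mathsf{raise}&q_2\to q_2&y:=y+3&y<2x+p\\
\mathsf{lower}&q_2\to q_2&y:=y-2&y>x\\
\mathsf{settle}&q_2\to q_1&x:=x-1,\ y:=0&y=2x
\end{array}
\]
The loops are nested, both counters move in both directions, and the guards compare them. We will see that every CTL$^*$ property of this process is solvable, whichever Presburger guards stand in the last column. If the reset $y:=0$ is dropped, suitable guards on a finite unfolding of the same control graph make reachability undecidable.
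\end{example}

This paper locates the boundary between these two behaviors in general. We call a control graph with affine updates and inputs an \emph{affine program}. Its \emph{instances} are the DDSAs obtained by adding guards, parameters and finite control. Every integer DDSA is an instance of some affine program.

Our contributions are as follows.
\begin{enumerate}
\item We define a decidable property of affine programs, \emph{tameness}, and show that every tame program can be executed on a stack of counters of bounded height.
\item For instances of tame programs, we solve the verification problem for CTL$^*$ on finite or infinite runs, and for the whole modal $\mu$-calculus.
\item We prove that every other program has an instance whose reachability set makes Presburger arithmetic undecidable.
\item We show that the tame class covers flat, one-counter and nested-counter systems, and can be combined with both decidable classes of~\cite{FMW22}.
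\end{enumerate}

Sec.~\ref{sec:background} fixes the setting, and Sec.~\ref{sec:tame} states the dichotomy. Sec.~\ref{sec:stack} constructs the stack of counters, on which the procedure of Sec.~\ref{sec:mc} operates. Sec.~\ref{sec:classes} treats concrete classes and the negative half of the dichotomy. One proof is deferred to the appendix.

\paragraph{Related work.}
The closest earlier characterization is due to Boigelot~\cite{Boi98} and Finkel and Leroux~\cite{FL02}. A single affine loop has a Presburger reachability relation iff its matrix has finitely many powers, and in that case this holds under every Presburger guard. The positive half underlies the results on flat systems~\cite{DFGD10,IS16}. Blondin et al.~\cite{BHMR21} prove that a finite matrix monoid suffices for arbitrary control flow if there are no guards, and observe that it is then no longer necessary. Blondin and Raskin~\cite{BR21} classify reachability for affine vector addition systems by classes of matrices. In contrast, we classify each individual program, under all guards.

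For one counter, the $\mu$-calculus is decidable~\cite{Ser06}, and parametric tests were studied for linear time in~\cite{BQS19}. Restricting the constraint language gives decidable CTL$^*$ model checking for order constraints over dense domains and for periodicity constraints~\cite{Gas09,FMW22}, but not for order constraints over $\Z$~\cite{Cer94,MT16}. The bounded lookback restriction does not suffice either~\cite{FMW22}.

Several of our tools have predecessors. Hierarchies of counters or clocks are imposed by definition in~\cite{Kir05,BHS12}, whereas we derive one from an algebraic condition. Our choice of the next counter is in the spirit of Colcombet's deterministic factorizations~\cite{Col07}. Weighting each step by the matrix of the remaining path is used in~\cite{BHMR21}. The model checking procedure rests on Shelah's composition method~\cite{She75}. The exponential case in the appendix adapts Pheidas' approach to the relation $y=p^kx$~\cite{Phe87}, and the polynomial case uses a classical differencing argument~\cite{Buc60}. For theories of a single recurrence sequence, rather than of a whole reachability relation, see~\cite{KNO26}.

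\section{Background}\label{sec:background}

Unless stated otherwise, variables range over $\Z$. A \emph{constraint} is a formula of Presburger arithmetic, the first-order theory of $(\Z,+,<)$. By quantifier elimination it is effectively equivalent to a boolean combination of linear inequalities and congruences. This is the integer part of the constraint language of~\cite{FMW22}.

\subsection{Systems and Properties}

A \emph{DDSA} $\BB$ has finitely many variables, finitely many control states, some of them final, and finitely many transitions $\tau\colon s\to s'$. Each transition has a \emph{guard}, a constraint that relates the values before a step to the (primed) values after it. A \emph{configuration} is a control state together with values for all variables.

State formulas of \CTLf{} are built from control states and constraints by boolean connectives and the path quantifier $\E\psi$, where $\psi$ is an LTL formula over state formulas. The formula $\E\psi$ holds if some finite run that ends in a final state satisfies $\psi$. Thus $\E\top$ says that a final state is reachable.

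By a \emph{property} we mean any formula of the modal $\mu$-calculus over these atoms. This includes \CTLf, because $\E\psi$ expresses reachability in the product with a finite automaton for $\psi$, which is a least fixed point. It also includes CTL$^*$ on infinite runs~\cite{Dam94}. We use two standard facts: properties are invariant under bisimulation, and they translate effectively into monadic second-order logic (MSO).

\begin{definition}[Verification problem~\cite{FMW22}]
A \emph{solution} for a DDSA $\BB$ and a property $\chi$ assigns to each control state $s$ a constraint that defines the values for which $\chi$ holds at $s$.
\end{definition}

Whether an individual DDSA has a solution for $\E\top$ is undecidable. To see this, take a state with the loop $x:=2x$ and an exit to a final state when $x=p$. Allow every state to restart a given two-counter machine on zero counters, and make its halting state final. If the machine halts, $\E\top$ holds everywhere. Otherwise it holds at the first state iff $p=2^kx$ for some $k$, which is not a Presburger condition. We therefore classify systems by their updates and let the guards vary.

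\subsection{Affine Programs}

\begin{definition}
An \emph{affine program} $\PP$ of dimension $d$ is a finite directed multigraph on a set $Q$ of states. Each edge $t$ carries a matrix $A_t\in\Z^{d\times d}$, a vector $b_t\in\Z^d$, and a possibly empty list of nonzero \emph{input vectors} $c_1,\dots,c_m\in\Z^d$. It allows the steps
\[
x'=A_tx+b_t+u_1c_1+\dots+u_mc_m\qquad(u_1,\dots,u_m\in\Z).
\]
\end{definition}

\begin{definition}\label{def:instance}
An \emph{instance} of $\PP$ is a DDSA with variables $x=(x_1,\dots,x_d)$ and a tuple $p$ of \emph{parameters}, together with a map $h$. This map sends control states to states of $\PP$, and each transition $\tau\colon s\to s'$ to an edge $h(s)\to h(s')$. Every step along $\tau$ must leave $p$ unchanged and change $x$ in a way allowed by $h(\tau)$.
\end{definition}

For a path $\pi$ of $\PP$, let $f_\pi(x)=A_\pi x+b_\pi$ be its effect when all inputs are zero. Paths are written from left to right, so
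\[
A_{\pi\rho}=A_\rho A_\pi\qquad\text{and}\qquad b_{\pi\rho}=A_\rho b_\pi+b_\rho .
\]
Let $\MM$ be the set of all matrices $A_\pi$, including the identity for the empty path. A \emph{cycle} is any closed path. Images of matrices are taken in $\Q^d$.

\begin{lemma}\label{lem:burnside}
It is decidable whether $\MM$ is finite. If it is infinite, then $A_\pi$ has infinitely many powers for some cycle $\pi$.
\end{lemma}
\begin{proof}
Represent $t\colon q\to q'$ by the $Q\times Q$ block matrix whose only nonzero block is $A_t$, in position $(q',q)$. These matrices generate a finite semigroup iff $\MM$ is finite, and finiteness of such a semigroup is decidable~\cite{MS77}. A finitely generated semigroup of rational matrices is finite if each element has finitely many powers~\cite{MZ75}. A product that does not follow a cycle has square zero, so an element with infinitely many powers comes from a cycle.\qed
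\end{proof}

\section{Tame Programs}\label{sec:tame}

From now on, a \emph{loop} at $q$ is a cycle $\beta$ at $q$ whose matrix is idempotent. Its \emph{drift} is $w_\beta=A_\beta b_\beta$. Then $A_\beta w_\beta=w_\beta$ and
\begin{equation}\label{eq:loop}
f_\beta^{\,n+1}(x)=f_\beta(x)+n\,w_\beta\qquad(n\ge0).
\end{equation}
If $\MM$ is finite, every cycle has a positive power that is a loop.

A program can store an unbounded number as a multiple of an input vector or of a drift. The next graph records where such a number moves, and when a guard can use it to choose another one.

\begin{definition}
The \emph{direction graph} $G$ of $\PP$ has the vertices $(q,v)$ with $q\in Q$ and $v\in\Z^d\setminus\{0\}$. It has the following edges:
\begin{itemize}
\item a \emph{transport} $(q,v)\to(q',A_tv)$, for each $t\colon q\to q'$ with $A_tv\ne0$;
\item a \emph{handover} $(q,v)\Rightarrow(q',c)$, for each $t\colon q\to q'$ and each input vector $c$ of $t$;
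\item a \emph{handover} $(q,v)\Rightarrow(q,w_\beta)$, for each loop $\beta$ at $q$ with $A_\beta v=v$ and $w_\beta\notin\Q v$.
\end{itemize}
A \emph{handover cycle} is a cycle of $G$ that contains a handover. The program $\PP$ is \emph{tame} if $\MM$ is finite and $G$ has no handover cycle.
\end{definition}

\begin{example}
In Ex.~\ref{exa:orders}, $\MM$ consists of the identity and the projection that erases $y$. Let $e_x,e_y$ be the unit vectors. The only input vector is $e_y$, and every drift is a multiple of $e_x$ or, at $q_2$, of $e_y$. So only such multiples can occur on a handover cycle, and a handover from a multiple of $e_x$ leads to $q_2$ with a multiple of $e_y$. From there no handover is possible: $\mathsf{settle}$ erases the vector, and the loops that fix it have drift in $\Z e_y$. Hence the program is tame. Without the reset, $\mathsf{settle}$ and $\mathsf{claim}$ give the cycle $(q_2,e_y)\to(q_1,e_y)\Rightarrow(q_2,e_y)$.
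\end{example}

We now state the main result. Its proof occupies the rest of the paper.

\begin{theorem}\label{thm:main}
Let $\PP$ be an affine program.
\begin{enumerate}
\item[(a)] If $\PP$ is tame, every instance $\BB$ has a solution for every property $\chi$, and it can be computed from $\PP$, $\BB$ and $\chi$.
\item[(b)] If $\PP$ is not tame, there are an instance and a control state such that $(\Z,+,<,R)$ has an undecidable theory, where $R$ is the set of values for which $\E\top$ holds at that state. If $\MM$ is finite, the instance can be chosen without parameters and with $R$ itself undecidable.
\item[(c)] It is decidable whether $\PP$ is tame.
\end{enumerate}
\end{theorem}

In particular, if reachability has a solution in every instance, then solutions can be computed for all branching-time properties.

The graph $G$ is infinite, but a finite part of it will suffice. Suppose that $\MM$ is finite, and call a loop \emph{short} if its length is less than $2|Q||\MM|$.

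\begin{lemma}\label{lem:short}
Let $v\in\Z^d$. If some loop at $q$ has matrix $E$ and drift outside $\Q v$, then so does some short loop at $q$.
\end{lemma}
\begin{proof}
Let $\beta$ be a shortest such loop, and suppose it is not short. Label each of its $|\beta|+1$ positions by its state and the matrix of the remaining suffix. Three positions have the same label. So $\beta=\alpha\delta_1\delta_2\gamma$ for nonempty cycles $\delta_1,\delta_2$ with $A_\gamma A_{\delta_1}=A_\gamma A_{\delta_2}=A_\gamma$. The shorter cycles $\alpha\gamma$, $\alpha\delta_1\gamma$ and $\alpha\delta_2\gamma$ all have matrix $E$, and
\[
b_\beta=A_\gamma(b_\alpha+b_{\delta_1}+b_{\delta_2})+b_\gamma
=b_{\alpha\delta_1\gamma}+b_{\alpha\delta_2\gamma}-b_{\alpha\gamma}.
\]
Their drifts lie in $\Q v$ by minimality. Hence so does $Eb_\beta$, a contradiction.\qed
\end{proof}

Let $G_0$ be the following subgraph of $G$. Start from the vertices $(q,w)$ where $w$ is an input vector of an edge into $q$ or the nonzero drift of a short loop at $q$. Add all vertices reachable from these by transports. On this vertex set keep all transports, all handovers by inputs, and the handovers by short loops. Since $\MM$ is finite, $G_0$ is finite and computable.

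In Secs.~\ref{sec:stack} and~\ref{sec:mc} we use only the following consequence of tameness:
\begin{equation}\tag{$\star$}
\MM\text{ is finite and }G_0\text{ has no handover cycle.}
\end{equation}

\section{Programs as Stacks of Counters}\label{sec:stack}

Assume $(\star)$. We aim to write the values along any run from $x_0$ as
\[
Lx_0+n_1v_1+\dots+n_kv_k+r,
\]
where $L$, the vectors $v_j$, and $r$ range over finite sets. The integers $n_1,\dots,n_k$ are to form a stack, in which only the last entry is ever modified. We first choose the vectors $v_j$, and then show that the remainder $r$ stays bounded.

\paragraph{Shapes.}
A \emph{shape} $\sigma=(q,\FF,v_1\dots v_k)$ consists of a state, a chain $\FF$ of subspaces of $\Q^d$ that includes $\Q^d$, and a list of integer vectors that does not end in $0$. Its \emph{height} is $k$. Its \emph{top vector} $v$ is $v_k$ if $k>0$, and $0$ otherwise. A \emph{candidate} of $\sigma$ is the drift $w_\beta$ of a short loop $\beta$ at $q$ with $A_\beta v=v$ and $w_\beta\notin\Q v$.

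\begin{definition}\label{def:shapes}
The initial shape at $q$ is $\sigma_q=(q,\{\Q^d\},\varepsilon)$, where $\varepsilon$ is the empty list. The successor of a shape along $t\colon q\to q'$ has state $q'$ and is obtained as follows.
\begin{enumerate}
\item If there are candidates, append one to the list. Choose it so that the least member of $\FF$ containing it is as small as possible, breaking ties in a fixed way.
\item Multiply all entries by $A_t$, and then append the input vectors of $t$.
\item While the last entry is zero, remove it.
\item Replace $\FF$ by $\{A_tW\mid W\in\FF\}\cup\{\Q^d\}$.
\end{enumerate}
Let $\DD$ be the graph of all shapes reachable from initial shapes.
\end{definition}

After a path $\pi$ has been read, $\FF$ consists of the spaces $\im A_\gamma$ for the suffixes $\gamma$ of $\pi$. Longer suffixes have smaller images, so this is indeed a chain. The choice in step~1 ensures that a member of $\FF$ which contains any candidate contains the chosen one.

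\begin{example}
The choice matters. Take one state with edges $t_1\colon y:=y+1$ and $t_2\colon x:=x+1,\ y:=0$. On the empty list, both $e_x$ and $e_y$ are candidates. If we always chose $e_y$, every $t_2$ would remove it again, and no counter would ever record $x$. But after the first $t_2$ we have $\Q e_x\in\FF$, which forces a multiple of $e_x$.
\end{example}

\begin{lemma}\label{lem:finite}
The graph $\DD$ is finite.
\end{lemma}
\begin{proof}
An entry is born at a vertex of $G_0$, namely $(q,w)$ in step~1 or $(q',c)$ in step~2. While it is nonzero, it follows transports. Hence entries take finitely many values. So does $\FF$, as $\MM$ is finite. It remains to bound the height.

Call the entries appended together, in step~1 or in step~2, a \emph{batch}. When a batch is appended to a nonempty list, $G_0$ has a handover from the last entry of that list to each new entry. (In step~2, take the last entry before multiplication by $A_t$, when it is nonzero.) That entry stays directly below the batch as long as any part of the batch remains.

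Now take any list in $\DD$, and the last remaining entry of each of its batches. Their birth vertices are joined, in order, by paths of $G_0$ that contain a handover. By $(\star)$ they are distinct. So the number of batches is at most the number of vertices of $G_0$, and each batch has bounded size.\qed
\end{proof}

The key property of $\DD$ is that its cycles drift only along the top vector of their lowest shape.

\begin{lemma}\label{lem:cycle}
Let $\sigma\in\DD$ have height $k$ and top vector $v$. Let $\beta$ be a nonempty loop of $\PP$ that leads from $\sigma$ to $\sigma$ through shapes of height at least $k$. Then $w_\beta\in\Q v$.
\end{lemma}
\begin{proof}
Put $E=A_\beta$. The first $k$ entries are never removed along $\beta$, so $Ev=v$. Since $\beta$ leads to $\sigma$, the space $\im E$ belongs to the chain of $\sigma$.

Suppose that $w_\beta\notin\Q v$. By Lem.~\ref{lem:short}, some short loop has matrix $E$ and drift outside $\Q v$. This drift is a candidate in $\im E$. So the chosen candidate $w$ lies in $\im E$ too, and $Ew=w\ne0$. The first step of $\beta$ appends $w$ at position $k+1$. No prefix of $\beta$ maps $w$ to zero, so this entry is never removed. Then $\beta$ ends at a height greater than $k$, a contradiction.\qed
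\end{proof}

\begin{lemma}\label{lem:cosets}
Let $\sigma\in\DD$ have height $k$ and top vector $v$. Consider the paths $\pi$ in $\DD$ that end in $\sigma$ and visit only shapes of height at least $k$. Their vectors $b_\pi$ lie in finitely many cosets of $\Z v$.
\end{lemma}
\begin{proof}
The group $\Z v$ has finite index in $\Q v\cap\Z^d$. It therefore suffices to shorten every such path of length at least $|\DD||\MM|$ without changing $b_\pi$ modulo $\Q v$.

Two positions of such a path have the same shape and the same suffix matrix. So $\pi=\alpha\delta\gamma$ for a nonempty cycle $\delta$ of $\DD$ with $A_\gamma A_\delta=A_\gamma$. The path $\alpha\gamma$ is of the same kind as $\pi$, and $b_\pi=b_{\alpha\gamma}+A_\gamma b_\delta$. We show that $A_\gamma b_\delta\in\Q v$.

Cut $\delta=\delta_1\delta_2$ at a shape $\sigma'$ of least height $k'\ge k$, and let $v'$ be its top vector. Choose $n\ge1$ such that $\beta=(\delta_2\delta_1)^n$ is a loop. By Lem.~\ref{lem:cycle}, $w_\beta\in\Q v'$. Let $N=A_\gamma A_{\delta_2}$ be the matrix of the path $\delta_2\gamma$ from $\sigma'$ to $\sigma$. We have $NA_{\delta_2\delta_1}=A_\gamma A_\delta A_{\delta_2}=N$, and hence
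\[
Nw_\beta=n\,Nb_{\delta_2\delta_1}
=n\,(A_\gamma A_\delta b_{\delta_2}+A_\gamma A_{\delta_2}b_{\delta_1})
=n\,A_\gamma b_\delta .
\]
If $k'=k$, the top entry of $\sigma'$, if any, survives along $\delta_2\gamma$, so $Nv'=v$. If $k'>k$, it is removed on the way, so $Nv'=0$. In both cases $Nw_\beta\in\Q v$.\qed
\end{proof}

\paragraph{Modes.}
A \emph{mode} is a triple $\nu=(\sigma,L,r)$ with $\sigma\in\DD$, $L\in\MM$ and $r\in\Z^d$. Its state and height are those of $\sigma$. The initial mode at $q$ is $\nu_q=(\sigma_q,I,0)$. The successor of $\nu$ along $t$ is $\nu'=(\sigma',A_tL,r')$, where $\sigma'$ is the successor of $\sigma$. To define $r'$, let $v'$ be the top vector of $\sigma'$, and take the lexicographically first vector of least Euclidean norm in the coset $A_tr+b_t+\Z v'$. Thus
\begin{equation}\label{eq:carry}
A_tr+b_t=r'+e\,v'
\end{equation}
for an integer $e$ that depends only on $\nu$ and $t$. If $v'=0$, we put $e=0$.

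\begin{lemma}\label{lem:modes}
Only finitely many modes are reachable from the initial modes.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:finite} it suffices to show, by induction on $k$, that finitely many remainders $r$ occur at height $k$. Take a path from an initial mode to $(\sigma,L,r)$, where $\sigma$ has height $k$ and top vector $v$. Let $\pi$ be its longest final segment on which all heights are at least $k$, and let $r_1$ be the remainder at the start of $\pi$. The mode at that point is initial or is the successor of a mode of height less than $k$. So $r_1$ ranges over a finite set.

Each step of $\pi$ applies $f_t$ to the remainder and subtracts a multiple of the new top vector. The rest of $\pi$ maps that vector to $v$ if the height is $k$, and to $0$ if it is greater. Therefore $r\in A_\pi r_1+b_\pi+\Z v$. By Lem.~\ref{lem:cosets} and finiteness of $\MM$, there are finitely many such cosets, and the coset determines $r$.\qed
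\end{proof}

Fix initial values $x_0$. If $\nu=(\sigma,L,r)$ and $\sigma$ has the list $v_1\dots v_k$, a \emph{stack} $n\in\Z^k$ represents the vector
\[
\val(\nu,n)=Lx_0+n_1v_1+\dots+n_kv_k+r .
\]
For an edge $t$ and inputs $u_1,\dots,u_m$, we compute a stack $n'$ for the successor $\nu'$ by mirroring Def.~\ref{def:shapes}. First append $0$ if a candidate was appended, and then append $u_1,\dots,u_m$. Call the result the \emph{extended stack}. Cut it down to the height of $\nu'$. Finally add the number $e$ from~\eqref{eq:carry} to its last entry, if there is one. The entries that are cut off belong to zero vectors, so
\begin{equation}\label{eq:val}
\val(\nu',n')=A_t\,\val(\nu,n)+b_t+u_1c_1+\dots+u_mc_m .
\end{equation}
Thus the stack reproduces exactly the steps of $\PP$.

\section{Model Checking Procedure}\label{sec:mc}

Given an instance and a property, the procedure has three stages. It computes the reachable modes. It then translates the property into an MSO sentence about the tree of all stacks. Finally it eliminates the levels of this tree one at a time. We state its correctness first, and prove it after a lemma on the last stage.

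\begin{theorem}\label{thm:solve}
If $\PP$ satisfies $(\star)$, a solution can be computed for every instance of $\PP$ and every property.
\end{theorem}

Let $\Z^{\le H}$ be the set of integer sequences of length at most $H$. We order it lexicographically, with each sequence before its extensions. A \emph{Presburger labelling} with integer parameters $z$ is a finite list of subsets of $\Z^{\le H}$ such that, for each length, membership is given by a constraint on $z$ and the entries of the sequence. It defines a labelled linear order $T(z)$ for each value of $z$.

We use Shelah's composition theorem~\cite{She75} in the following form. From an MSO sentence $\Phi$ one can compute MSO sentences $\Phi_1,\dots,\Phi_l$ and $\Psi$ such that, for every ordered sum of labelled linear orders,
\[
\textstyle\sum_{i\in I}T_i\models\Phi\quad\text{iff}\quad(I,<,Y_1,\dots,Y_l)\models\Psi,
\qquad\text{where }Y_j=\{i\mid T_i\models\Phi_j\}.
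\]

\begin{lemma}\label{lem:tree}
For a Presburger labelling of $\Z^{\le H}$ and an MSO sentence $\Phi$, one can compute a constraint that defines $\{z\mid T(z)\models\Phi\}$.
\end{lemma}
\begin{proof}
By induction on $H$. For $H=0$ the order has one point, and $\Phi$ amounts to a boolean combination of its labels.

For $H>0$, $T(z)$ consists of one point followed by $\sum_{n\in\Z}T'(z,n)$, where $T'(z,n)$ consists of the sequences that start with $n$. The composition theorem for two summands lets us disregard the first point. Apply it again, to the sum over $\Z$. Each $T'(z,n)$ is a Presburger labelling of $\Z^{\le H-1}$ with parameters $(z,n)$. By induction, $n\in Y_j$ is therefore a constraint on $(z,n)$. It remains to express $(\Z,<,Y_1,\dots,Y_l)\models\Psi$ as a constraint on $z$.

By quantifier elimination, each $Y_j$ is a boolean combination of conditions on $z$ alone, congruences between $n$ and a constant, and inequalities $n\le\theta_i(z)$. Here $\theta_1,\dots,\theta_J$ are floors of rational affine functions, so they are Presburger-definable. Distinguish cases by the truth values of the conditions on $z$. Residue classes are MSO-definable in $(\Z,<,0)$. So in each case $\Psi$ becomes a statement $\Psi'(\theta_1(z),\dots,\theta_J(z))$, for an MSO formula $\Psi'$ over $(\Z,<,0)$.

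Finally, $\Psi'$ effectively defines a Presburger relation. Indeed, fold $\Z$ onto $\mathbb N$. By B\"uchi's theorem~\cite{Buc62}, $\Psi'$ translates into an automaton on infinite words that are blank except at the positions of the $J$ arguments. Fix the signs of the arguments, the order of their positions, and the states of the automaton at these positions. Each gap between them is then confined to a computable ultimately periodic set. The disjunction over these finitely many choices is the required constraint.\qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:solve}]
By Lem.~\ref{lem:modes}, we can compute the reachable modes by exploration. Fix initial values $x_0$ and parameters $p$. A \emph{stack configuration} is a triple $(s,\nu,n)$, where $s$ is a control state, $\nu$ is a reachable mode with state $h(s)$, and $n$ is a stack for $\nu$. It represents the configuration $(s,\val(\nu,n),p)$ and satisfies the same atoms.

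For a transition $\tau\colon s\to s'$ and inputs $u$, the stack operation of $h(\tau)$ yields $(s',\nu',n')$. We allow this move if the two represented configurations satisfy the guard of $\tau$. By~\eqref{eq:val} and Def.~\ref{def:instance}, every step of the instance arises in this way. So representation is a bisimulation, and a property $\chi$ holds at $(s,x_0,p)$ iff it holds at $(s,\nu_{h(s)},\varepsilon)$.

Let $H$ bound the length of extended stacks. Label $\Z^{\le H}$ by the following sets:
\begin{itemize}
\item the sequences of each length, and the sequences that end in $0$;
\item for each mode and each constraint in $\chi$, the stacks that satisfy it;
\item for each mode and each transition, the extended stacks whose move is allowed.
\end{itemize}
An extended stack contains both $n$ and $u$, and $\val$ is affine for each mode. So this is a Presburger labelling with parameters $(x_0,p)$.

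All moves are first-order definable in this labelled order. The prefix of length $j$ of a sequence is the greatest sequence of length $j$ that does not exceed it. This defines both extending and cutting a stack. Adding $1$ to the last entry gives the next sequence of the same length, so adding a fixed $e$ is definable too.

A set of stack configurations is a tuple of subsets of $\Z^{\le H}$, one for each pair $(s,\nu)$. Hence the truth of $\chi$ at $(s,\nu_{h(s)},\varepsilon)$ is expressed by a computable MSO sentence that does not depend on $(x_0,p)$. Lem.~\ref{lem:tree} turns it into a constraint on $(x_0,p)$, which is the solution at $s$.\qed
\end{proof}

\section{Decidability of DDSA Classes}\label{sec:classes}

We first apply the criterion to concrete classes, and then prove that it is necessary.

\medskip\noindent\textbf{Translation programs} have no inputs, and $A_t=I$ for all edges. Such a program is tame iff, in each strongly connected component, the effects $b_\pi$ of all cycles lie on one line through $0$. This includes one-counter systems.

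Indeed, every cycle is a loop whose drift is its effect, and transports do not change vectors. So all vectors on a handover cycle are effects of cycles of one component, and a handover joins two independent ones. Conversely, the cycles through any one state $q$ of a component span the effects of all its cycles. Two independent effects $v,w$ at $q$ give $(q,v)\Rightarrow(q,w)\Rightarrow(q,v)$.

\medskip\noindent\textbf{Flat programs} have each state on at most one simple cycle. They are tame if no cycle has inputs and the matrix of each simple cycle has finitely many powers.

Every path consists of boundedly many edges and powers of simple cycles, so $\MM$ is finite. The nonempty loops at a state are powers of one cycle, so any two have a common power. As $w_{\beta^n}=nw_\beta$, their drifts span at most a line. Let $t\colon q\to q'$ lie on the cycle, and let $\beta,\beta'$ be nonempty loops of the same length at $q,q'$. Then $f_t\circ f_\beta=f_{\beta'}\circ f_t$, and~\eqref{eq:loop} gives $A_tw_\beta=w_{\beta'}$. So transports keep vectors within these spans, and no handover cycle exists.

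\medskip\noindent\textbf{Nested counters} allow an arbitrary control graph. There are no inputs, and each edge has a level $i\in\{1,\dots,d\}$. It keeps $x_1,\dots,x_{i-1}$, adds a constant to $x_i$, and sets all later variables to integer affine functions of $x_1,\dots,x_i$. This covers loop nests of any depth in which the indices move in both directions. All such programs are tame.

To see this, note that row $j$ of $A_\pi$ is either the $j$-th unit row or one of finitely many combinations of earlier rows of a matrix in $\MM$. By induction on $j$, $\MM$ is finite. Next, call the first nonzero coordinate of a vector its \emph{lead}. Transports preserve the lead. Let $\beta$ be a nonempty loop whose least level is $i$, and let $e_i$ be the $i$-th unit vector. Then $A_\beta x$ depends only on $x_1,\dots,x_i$ and agrees with $x$ on these coordinates. Hence $w_\beta$ is a multiple of $A_\beta e_i$, and so is every $v=A_\beta v$ with lead at least $i$. Every handover therefore strictly increases the lead.

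\medskip\noindent\textbf{Monotonicity and periodicity constraints,} the decidable classes of~\cite{FMW22}, can be combined with any tame program. Extend an instance by further variables that may be written on any transition, but never share an atom with $x$ or $p$. Rational or real variables may be compared with each other and with constants. Integer variables may occur in equalities $y=z$, in comparisons with constants, and in congruences. Thm.~\ref{thm:main}(a) still holds for these systems.

Indeed, the atoms of the first kind in the system and the property are invariant under the order automorphisms that fix their constants. Those of the second kind are invariant under the permutations of $\Z$ that fix a large interval around $0$ pointwise and preserve signs and the relevant residues. Both groups have finitely many orbits on tuples of each length, each orbit defined by such atoms. Replacing the new values by their orbit is a bisimulation. Storing the orbit in the control state gives again an instance of the same program.

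\medskip\noindent\textbf{Programs with a handover cycle} can simulate any computation. The simulation passes one number around the cycle. The other contents of the variables cannot be cleared, so we let that number grow fast enough to dominate them.

\begin{theorem}\label{thm:handover}
If $G$ has a handover cycle, then $\PP$ has an instance without parameters in which the set of values satisfying $\E\top$ at some control state is undecidable.
\end{theorem}
\begin{proof}
Number the handovers of the cycle cyclically. Handover $j$ leads from $(q_j,v_j)$ to $(q_j',w_j)$ and is caused by $\beta_j$, which is a loop or an edge with inputs. It is followed by transports along a possibly empty path $\gamma_j$, so that $v_{j+1}=A_{\gamma_j}w_j$. Put $g_j=f_{\beta_j\gamma_j}$. For every $n\ge0$, the program can move from $x$ at $q_j$ to
\[
g_j(x)+n\,v_{j+1}
\]
at $q_{j+1}$. It repeats the loop $n+1$ times, or adds the input $nw_j$, and then follows $\gamma_j$. All other inputs are zero.

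Choose a linear map $\varphi_j\colon\Q^d\to\Q$ with $\varphi_j(v_j)=1$. If $\beta_j$ is a loop, we also require $\varphi_j\circ f_{\beta_j}=\varphi_j$. Such a map exists: $v_j$ and $w_j$ are independent, so some $\varphi$ has $\varphi(v_j)=1$ and $\varphi(w_j)=0$, and we take $\varphi_j=\varphi\circ A_{\beta_j}$. The function $\rho_j(x)=\lfloor\varphi_j(x)\rfloor$ is Presburger-definable and satisfies $\rho_j(x+nv_j)=\rho_j(x)+n$. Fix $\kappa\ge1$ such that, for all $j$ and $x$,
\[
\|v_j\|\le\kappa,\qquad\|g_j(x)\|\le\kappa(\|x\|+1),\qquad|\rho_{j+1}(g_j(x))|\le\kappa(\|x\|+1),
\]
and fix $N$ with $5^N\ge12\kappa^2$.

There is a deterministic two-counter machine for which halting from the counter values $(a,0)$ is undecidable~\cite{Min67}. We code the values $(a,b)$ by any number $z=2^a3^b5^c$. For an instruction $\iota$, put $F_\iota(z)=5^N\theta z$, where $\theta\in\{1,2,3,\frac12,\frac13\}$ implements $\iota$. Both $\theta$ and the next instruction $\iota'$ depend only on $\iota$ and $z\bmod6$.

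The instance has main states $(j,\iota)$, mapped to $q_j$, which are final if $\iota$ is the halting instruction. If $\beta_j$ is a loop, we attach a copy of it as a cycle at $(j,\iota)$. For each non-halting $\iota$ and each residue modulo $6$, we add a copy of $\beta_j\gamma_j$ from $(j,\iota)$ to $(j+1,\iota')$. Inputs are restricted as above. On this path, the last transition of $\beta_j$ checks that $z$ has the given residue and that
\[
\rho_{j+1}(f_{\gamma_j}(x'))=F_\iota(z).
\]
Here $z$ stands for $\rho_j(x')$ if $\beta_j$ is a loop, and for $\rho_j(x)$ otherwise. In both cases $z$ is the value of $\rho_j$ on arrival at $(j,\iota)$.

Start at $(1,\iota_0)$ with $x=2^av_1$, where $\iota_0$ is the first instruction. By construction, at every main state $(j,\iota)$ that is reached, $\iota$ and $z=\rho_j(x)$ code a configuration in the run of the machine from $(a,0)$. So a final state is reachable only if the machine halts.

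Conversely, we show that the simulation can always continue. We maintain $\|x\|+1\le4\kappa z$ on arrival at each main state, which holds at the start. The next code satisfies
\[
z'=F_\iota(z)\ge4\kappa^2z\ge\kappa(\|x\|+1).
\]
So $n=z'-\rho_{j+1}(g_j(x))$ lies between $0$ and $2z'$. With this $n$ the guard holds, and we arrive at $\hat x=g_j(x)+nv_{j+1}$. Moreover, $\|\hat x\|+1\le z'+2\kappa z'+1\le4\kappa z'$. Thus $\E\top$ holds at the start iff the machine halts.\qed
\end{proof}

\noindent\textbf{Programs with infinitely many matrices} fail for a different reason, which already appears in a single cycle. The following is proven in App.~\ref{app:proofs}.

\begin{theorem}\label{thm:powers}
Let $f(x)=Ax+b$ be an integer affine map such that $A$ has infinitely many powers. For some $m\ge1$, the structure $(\Z,+,<,R)$ with $R=\{(x,f^{mk}(x))\mid x\in\Z^d,\ k\ge1\}$ has an undecidable theory.
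\end{theorem}

We can now assemble the main result.

\begin{proof}[of Thm.~\ref{thm:main}]
Part (a) follows from Thm.~\ref{thm:solve}, as tameness implies $(\star)$.

For (b), suppose first that $\MM$ is finite. Then $G$ has a handover cycle, and Thm.~\ref{thm:handover} gives an undecidable set $R$. Every integer is definable, so the theory is undecidable as well. If $\MM$ is infinite, take the cycle $\pi$ from Lem.~\ref{lem:burnside} and apply Thm.~\ref{thm:powers} to $f_\pi$. Consider the instance with $d$ parameters $p$ that repeats $\pi^m$ with zero inputs, and may end a repetition in a final state if $x'=p$. At its first state, $\E\top$ holds exactly for $(x,p)\in R$.

For (c), condition $(\star)$ is decidable by Lem.~\ref{lem:burnside} and finiteness of $G_0$, and tameness implies it. Conversely, under $(\star)$ every instance has a solution for $\E\top$ by Thm.~\ref{thm:solve}. So $G$ has no handover cycle by Thm.~\ref{thm:handover}. Thus $(\star)$ is equivalent to tameness.\qed
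\end{proof}

\section{Conclusion}

We characterized the affine programs for which the verification problem of~\cite{FMW22} is solvable under all Presburger guards. The boundary is decidable, and it is the same for reachability, CTL$^*$ and the $\mu$-calculus. Every program on the solvable side can be executed on a bounded stack of counters.

Several questions remain. We have neither determined the complexity of the procedure nor implemented it, and a direct algorithm should improve on the passage through MSO. The dichotomy concerns integer updates, so affine updates of rational or real variables are not covered. Finally, the negative half concerns all instances of a program taken together. An individual instance of a program that is not tame may still be solvable because of its guards. It would be useful to have a similar classification for weaker guard languages.

\begin{thebibliography}{99}
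\bibitem{BHS12} B\'erard, B., Haddad, S., Sassolas, M.: Interrupt timed automata: verification and expressiveness. Formal Methods Syst. Des. 40(1) (2012)
\bibitem{BHMR21} Blondin, M., Haase, C., Mazowiecki, F., Raskin, M.: Affine extensions of integer vector addition systems with states. Log. Methods Comput. Sci. 17(3) (2021)
\bibitem{BR21} Blondin, M., Raskin, M.: The complexity of reachability in affine vector addition systems with states. Log. Methods Comput. Sci. 17(3) (2021)
\bibitem{Boi98} Boigelot, B.: Symbolic methods for exploring infinite state spaces. Ph.D. thesis, Universit\'e de Li\`ege (1998)
\bibitem{BQS19} Bollig, B., Quaas, K., Sangnier, A.: The complexity of flat freeze LTL. Log. Methods Comput. Sci. 15(3) (2019)
\bibitem{Buc60} B\"uchi, J.R.: Weak second-order arithmetic and finite automata. Z. Math. Logik Grundlagen Math. 6 (1960)
\bibitem{Buc62} B\"uchi, J.R.: On a decision method in restricted second order arithmetic. In: Logic, Methodology and Philosophy of Science. Stanford University Press (1962)
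\bibitem{Cer94} \v{C}er\=ans, K.: Deciding properties of integral relational automata. In: Proc. ICALP (1994)
\bibitem{Col07} Colcombet, T.: A combinatorial theorem for trees. In: Proc. ICALP (2007)
\bibitem{Dam94} Dam, M.: CTL$^*$ and ECTL$^*$ as fragments of the modal $\mu$-calculus. Theor. Comput. Sci. 126(1) (1994)
\bibitem{DFGD10} Demri, S., Finkel, A., Goranko, V., van Drimmelen, G.: Model-checking CTL$^*$ over flat Presburger counter systems. J. Appl. Non-Class. Log. 20(4) (2010)
\bibitem{FMW22} Felli, P., Montali, M., Winkler, S.: CTL$^*$ model checking for data-aware dynamic systems with arithmetic. In: Proc. IJCAR (2022)
\bibitem{FL02} Finkel, A., Leroux, J.: How to compose Presburger-accelerations: applications to broadcast protocols. In: Proc. FSTTCS (2002)
\bibitem{FWW97} Finkel, A., Willems, B., Wolper, P.: A direct symbolic approach to model checking pushdown systems. In: Proc. INFINITY (1997)
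\bibitem{Gas09} Gascon, R.: An automata-based approach for CTL$^*$ with constraints. Electron. Notes Theor. Comput. Sci. 239 (2009)
\bibitem{IS16} Iosif, R., Sangnier, A.: How hard is it to verify flat affine counter systems with the finite monoid property? In: Proc. ATVA (2016)
\bibitem{KNO26} Karimov, T., Nieuwveld, J., Ouaknine, J.: Rich sequences and decidability of arithmetic theories. arXiv:2609.20415 (2026)
\bibitem{Kir05} Kirsten, D.: Distance desert automata and the star height problem. RAIRO Theor. Inform. Appl. 39(3) (2005)
\bibitem{MS77} Mandel, A., Simon, I.: On finite semigroups of matrices. Theor. Comput. Sci. 5(2) (1977)
\bibitem{MT16} Mayr, R., Totzke, P.: Branching-time model checking gap-order constraint systems. Fundam. Inform. 143 (2016)
\bibitem{MZ75} McNaughton, R., Zalcstein, Y.: The Burnside problem for semigroups. J. Algebra 34 (1975)
\bibitem{Min67} Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
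\bibitem{Phe87} Pheidas, T.: An undecidability result for power series rings of positive characteristic. Proc. Amer. Math. Soc. 99(2) (1987)
\bibitem{Rob49} Robinson, J.: Definability and decision problems in arithmetic. J. Symb. Log. 14(2) (1949)
\bibitem{Sch74} Schinzel, A.: Primitive divisors of the expression $A^n-B^n$ in algebraic number fields. J. Reine Angew. Math. 268/269 (1974)
\bibitem{Ser06} Serre, O.: Parity games played on transition graphs of one-counter processes. In: Proc. FoSSaCS (2006)
\bibitem{She75} Shelah, S.: The monadic theory of order. Ann. of Math. 102(3) (1975)
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

The proof of Thm.~\ref{thm:powers} uses three classical results.
\begin{itemize}
\item By Kronecker's theorem, a nonzero algebraic integer that is not a root of unity has a conjugate of modulus greater than $1$.
\item For such a number $\lambda$ and all sufficiently large $k$, some prime ideal of the ring of integers of $\Q(\lambda)$ divides $\lambda^k-1$ but no $\lambda^j-1$ with $0<j<k$~\cite{Sch74}.
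\item The theory of $\mathbb N$ with addition and divisibility is undecidable~\cite{Rob49}.
\end{itemize}

\begin{proof}[of Thm.~\ref{thm:powers}]
Throughout, ``definable'' refers to $(\Z,+,<,R)$.

\medskip\noindent\emph{Case 1: every nonzero eigenvalue of $A$ is a root of unity.}
Choose $m$ such that $A^m$ vanishes on the generalized kernel of $A$ and has no eigenvalues other than $0$ and $1$. Replace $f$ by $f^m$. For each $x$, the coordinates of $f^k(x)$ are then polynomials in $k\ge1$. The new matrix $A$ still has infinitely many powers, so $A^2\ne A$. We define a polynomial function of degree two on all sufficiently large integers. This defines squaring and hence multiplication, so the theory is undecidable.

Suppose first that, for some $x$, a coordinate $P(k)$ of $f^k(x)$ has degree $e\ge2$. After a change of sign, $P$ is eventually increasing. Its range is definable, and for large $k$ the next element after $P(k)$ is $P(k+1)$. Write $\Delta P(k)=P(k+1)-P(k)$. Then the set of pairs $(\Delta^{e-1}P(k),\Delta^{e-2}P(k))$ for large $k$ is definable. The first component has degree one in $k$ and the second has degree two. So $k\mapsto\Delta^{e-2}P(k)$ is the required function.

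Otherwise $f^k(x)=f(x)+(k-1)g(x)$ for all $x$ and $k\ge1$, where $g(x)=f^2(x)-f(x)$. The linear part of $g$ is $A^2-A\ne0$. So for some unit vector $u$, some coordinate of $g(nu)$ equals $\alpha n+\beta$ with $\alpha\ne0$. Hence the nonnegative multiples of $|\alpha n+\beta|$ are definable uniformly in $n$. So is the least common multiple of $|\alpha n+\beta|$ and $|\alpha(n+1)+\beta|$. For large $n$ it equals $(\alpha n+\beta)(\alpha n+\alpha+\beta)/\gcd(\alpha,\beta)$, which has degree two.

\medskip\noindent\emph{Case 2: some nonzero eigenvalue $\lambda$ of $A$ is not a root of unity.}
Take $m=1$. By Kronecker's theorem we may assume $|\lambda|>1$. Choose a row vector $\ell$ over $\Q(\lambda)$ with $\ell A=\lambda\ell$ and one entry equal to $1$. Put
\[
\psi(x)=\ell x+\frac{\ell b}{\lambda-1},\qquad\text{so that}\qquad\psi(f(x))=\lambda\,\psi(x).
\]
The group $\Lambda=\ell\,\Z^d$ contains $1$ and is closed under multiplication by $\lambda$, so it contains $\Z[\lambda]$. The set $C=\psi(\Z^d)$ is a coset of $\Lambda$. The additive group generated by $\Lambda$ and $C$ is free abelian of finite rank, and we represent its elements by integer coordinates. In these coordinates $\Lambda$, $C$, $\Z[\lambda]$ and $\psi$ are Presburger-definable. Hence
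\[
S=\{(s,\lambda^ks)\mid s\in C,\ k\ge0\}
\]
is definable.

Put $\epsilon=1-1/|\lambda|$, and fix $J\ge4$ with $4\epsilon^{-2}|\lambda|^{3-J}<J^{-2}$. We claim that, for $a\in\Lambda$ and $s,s'\in C$,
\begin{equation}\label{eq:mult}
\bigwedge_{j=0}^{J}(s+j,\ s'+ja)\in S
\quad\text{iff}\quad
a=\lambda^k\text{ for some }k\ge0,\text{ and }s'=as .
\end{equation}
The direction from right to left is immediate. For the converse, at least $J$ of the indices $j$ have $s+j\ne0$. For each of them,
\[
z_j=\frac{s'+ja}{s+j}=a+\frac{s'-as}{s+j}
\]
is a power of $\lambda$. If $s'=as$, then $a=z_j$ and we are done. Otherwise $j\mapsto z_j$ is a M\"obius map, so it is injective and preserves cross-ratios. List the $z_j$ by increasing modulus. Let $j_1,j_2$ index the first two and $j_3,j_4$ the last two. Then $|z_{j_2}/z_{j_3}|\le|\lambda|^{3-J}$, and
\begin{align*}
J^{-2}&\le\left|\frac{(j_1-j_2)(j_3-j_4)}{(j_1-j_3)(j_2-j_4)}\right|
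=\left|\frac{(z_{j_1}-z_{j_2})(z_{j_3}-z_{j_4})}{(z_{j_1}-z_{j_3})(z_{j_2}-z_{j_4})}\right|\\
&\le\frac{2|z_{j_2}|\cdot2|z_{j_4}|}{\epsilon|z_{j_3}|\cdot\epsilon|z_{j_4}|}
\le4\epsilon^{-2}|\lambda|^{3-J}.
\end{align*}
This contradicts the choice of $J$ and proves~\eqref{eq:mult}.

By~\eqref{eq:mult}, the set of powers of $\lambda$ is definable, and so is the product of a power with an element of $C$. Every element of $\Lambda$ is a difference of two elements of $C$, so the product of a power with an element of $\Lambda$ is definable too. Represent $k\in\mathbb N$ by $\lambda^k$. Addition of exponents is then definable, and so is the relation
\[
\lambda^l-1\in(\lambda^k-1)\,\Z[\lambda].
\]
This relation holds if $k$ divides $l$. Conversely, suppose that it holds and that $k$ is sufficiently large. By Schinzel's theorem, $\lambda$ has order exactly $k$ modulo some prime ideal. As $\lambda^l\equiv1$ modulo that ideal, $k$ divides $l$. Divisibility by each of the finitely many smaller $k$ is definable from addition. We have thus interpreted $\mathbb N$ with addition and divisibility, and the theory is undecidable.\qed
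\end{proof}

\end{document}
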